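\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mon}{\mathrm{Mon}}

\begin{document}

\title{On rational points over Galois extensions with cyclic decomposition groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-global principle for Galois extensions all of whose decomposition groups are cyclic. A smooth geometrically irreducible variety over a number field has a point over such an extension if and only if it has a point over a cyclic extension of every completion. This follows from a version of Moret-Bailly's theorem which controls the decomposition groups at all primes, instead of finitely many. As an application, we show that for every finite perfect group $G$, some wreath product $G\wr H$ is the Galois group of infinitely many linearly disjoint tame extensions of $\qq$ with only cyclic decomposition groups. In particular, every finite simple group is a composition factor of such a Galois group. The main tool is a variant of Belyi's algorithm which makes all branch points of a cover rational while retaining, for each prime, a fiber unramified at that prime.
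\end{abstract}
\maketitle

\section{Introduction}

Most existence theorems for number fields with local conditions concern a finite set of primes, chosen in advance. The fields which they produce ramify at further primes, about which little can be said. For many purposes, such as solving embedding problems, these further primes matter just as much. The following condition concerns all of them.

\begin{defi}
A Galois extension of a number field is \emph{locally cyclic} if each of its decomposition groups is cyclic.
\end{defi}

Kim and K\"onig \cite{KK} asked whether the inverse Galois problem can be solved within this class.

\begin{question}\label{q:groups}
Given a finite group $G$ and a number field $K$, does $K$ have an infinite family of pairwise linearly disjoint locally cyclic $G$-extensions?
\end{question}

For solvable groups, a positive answer is contained in Shafarevich's construction (see \cite[Chapter IX, \S 6]{NSW}). The first nonsolvable cases were settled in \cite{KK}. They include $S_n$ for $5\le n\le 10$, the group $PGL_2(7)$, and certain central extensions of $S_5$. The method there is to specialize a cover of the line at points supplied by the theorems of Green, Tao and Ziegler. It has two limitations. All branch points of the cover must be rational, and finitely many exceptional primes must be treated by means of explicit equations.

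Galois extensions with a given group correspond to rational points on suitable varieties. This suggests the following companion of Question \ref{q:groups}.

\begin{question}\label{q:points}
Which varieties over a number field $K$ acquire a point over a locally cyclic extension of $K$?
\end{question}

Such a variety must have a point over a cyclic extension of each completion of $K$. For Severi--Brauer varieties, a cyclic splitting field exists by the theorems of Albert--Brauer--Hasse--Noether and Grunwald--Wang. For arbitrary smooth varieties, the basic result is Moret-Bailly's theorem \cite{MB}. It yields points over number fields with prescribed behavior at finitely many places, but gives no control over the other ramified primes. We will show that the obvious local condition is sufficient, without any restriction on the geometry of the (smooth, geometrically irreducible) variety.

\subsection*{Relevance of Question \ref{q:points}}

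\subsubsection*{Galois groups with arbitrary composition factors}
Many finite simple groups $G$ are not known to be Galois groups over $\qq$. A standard substitute is a wreath product $G\wr H$, obtained from points of large degree on a variety which carries a $G$-cover. Our method makes such realizations locally cyclic.

\subsubsection*{Consequences of local cyclicity}
As recalled in \cite[\S 1]{KK}, a locally cyclic realization has further uses. Its norm-one torus satisfies weak approximation. It gives intersective polynomials with the least number of factors permitted by the group (cf.\ \cite{Sonn}). If it is tame and the base field is $\qq$, it becomes unramified over a cyclic number field.

\subsubsection*{Ample fields}
The classical examples of ample algebraic fields, such as the field of totally $p$-adic numbers \cite{Pop}, are restricted at only finitely many places. We obtain an ample Galois extension of $\qq$ whose completion at \emph{every} prime $p$ is a finite cyclic extension of $\qq_p$.

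\section{Structure and main results}

Our central result is the following.

\begin{theorem}\label{thm:main}
Let $V$ be a smooth geometrically irreducible variety of positive dimension over $\qq$, with $V(\qq_p)\neq\emptyset$ for all primes $p$. Let $\Sigma$ be a finite set of primes, let $U_p\subseteq V(\qq_p)$ be non-empty and open for $p\in\Sigma$, and let $M$ be a number field. Then there are infinitely many pairwise linearly disjoint finite Galois extensions $L/\qq$, all with the same Galois group, such that:
\begin{itemize}
\item[a)] $L/\qq$ is tamely ramified and locally cyclic.
\item[b)] Every prime which ramifies in $L$ splits completely in $M$.
\item[c)] Every $p\in\Sigma$ splits completely in $L$, and there is a point of $V(L)$ which is sent into $U_p$ by every embedding $L\to\qq_p$, for every $p\in\Sigma$.
\end{itemize}
\end{theorem}

This leads to the answer to Question \ref{q:points}.

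\begin{theorem}\label{thm:hasse}
Let $V$ be a smooth geometrically irreducible variety over a number field $K$. The following are equivalent:
\begin{itemize}
\item[i)] For every place $v$ of $K$, the variety $V$ has a point over a cyclic extension of $K_v$.
\item[ii)] $V$ has a point over a finite locally cyclic extension of $K$.
\item[iii)] The points of $V$ over finite locally cyclic extensions of $K$ are Zariski dense.
\end{itemize}
\end{theorem}

Keeping track of monodromy groups in the construction, we obtain new cases of Question \ref{q:groups}. For a permutation group $H$ of degree $k$, write $G\wr H=G^k\rtimes H$.

\begin{theorem}\label{thm:wreath}
For every finite perfect group $G$ there is a transitive permutation group $H$ such that $G\wr H$ is the Galois group of infinitely many pairwise linearly disjoint, tamely ramified, locally cyclic extensions of $\qq$.
\end{theorem}

We stress that we do not settle Question \ref{q:groups} for $G$ itself over $\qq$; doing so for all $G$ would solve the inverse Galois problem. For an arbitrary finite group, we obtain a positive answer after a locally cyclic extension of the base field (Corollary \ref{cor:allgroups}).

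Section \ref{sec:prereq} collects the results which we use. In Section \ref{sec:belyi} we map a curve to the line so that all branch points are rational and every prime is unramified in some fiber. This removes both limitations mentioned in the introduction. In Section \ref{sec:spec} we specialize this cover, after composing it with a quadratic map which removes the obstructions coming from reciprocity. Section \ref{sec:appl} contains the proofs of the above theorems, and the construction of an ample locally cyclic field (Corollary \ref{cor:ample}).

Several ingredients have well-known origins. Lowering the degree of the branch locus by successive polynomials is Belyi's idea \cite{Belyi}. Polynomials with prescribed rational critical points were used by Kedlaya \cite{Ked} to control discriminants. Linear patterns of primes were applied to specializations by Bary-Soroker and Schlank \cite{BSS}, and to decomposition groups in \cite{KK}. What is new here is the local analysis of Section \ref{sec:belyi} and the quadratic step of Section \ref{sec:spec}.

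\section{Prerequisites}\label{sec:prereq}

\subsection{Covers and their fibers}
Unless stated otherwise, curves are smooth, projective and geometrically irreducible over $\qq$. A \emph{cover} is a non-constant morphism $f:Y\to\pp^1$ from a curve. Let $E_f/\qq(t)$ be the Galois closure of the corresponding extension of function fields, and $\Mon(f)$ its Galois group. We call $f$ \emph{regular} if $\qq$ is algebraically closed in $E_f$. In that case $\Mon(f)$ is generated by the inertia groups over the finite branch points. The \emph{index} of a branch point is its ramification index in $E_f$, which is the least common multiple of the ramification indices of $f$ above it.

For a field $k\supseteq\qq$ and a non-branch point $t\in\pp^1(k)$, let $k(f,t)$ be the field generated over $k$ by all points of the fiber $f^{-1}(t)$. Thus $\qq(f,t)$ is the specialization of $E_f$ at $t$. By Krasner's lemma, $\qq_p(f,t)$ does not change under a small perturbation of $t$ or of the coefficients of $f$, and the points of the fiber vary continuously. We also use that Hilbert's irreducibility theorem is compatible with weak approximation \cite[Chapter 3]{Serre}.

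Let $\qq_p^{\nr}$ be the maximal unramified extension of $\qq_p$, with valuation $v$ and ring of integers $\zz_p^{\nr}$. The fiber over a non-branch point is called \emph{$p$-unramified} if it consists of $\qq_p^{\nr}$-points.

\subsection{Local behavior of specializations}
The \emph{intersection multiplicity} of distinct points $t,b\in\pp^1(\qq_p^{\nr})$ is $v(t-b)$ if both are integral, $v(1/t-1/b)$ if neither is, and $0$ otherwise. The points \emph{meet} if it is positive. Part a) below is Beckmann's theorem \cite[Proposition 4.2]{Beck}, in its local form. Part b) is a special case of \cite[Theorem 4.1]{KLN}.

\begin{theorem}\label{thm:local}
Let $f$ be a regular cover. Outside a finite set of ``bad'' primes, every prime $p$ has the following properties. It does not divide $|\Mon(f)|$, the branch points lie in $\pp^1(\qq_p^{\nr})$, no two of them meet, and:
\begin{itemize}
\item[a)] Let $t\in\pp^1(\qq_p^{\nr})$ be a non-branch point whose intersection multiplicity with each branch point $b$ is divisible by the index of $b$. Then the fiber over $t$ is $p$-unramified.
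\item[b)] Let $t\in\pp^1(\qq)$ be a non-branch point which meets a rational branch point $b$. If $p$ splits completely in the residue field of $E_f$ at $b$, then the decomposition group of $p$ in $\qq(f,t)$ is contained in an inertia group over $b$, and hence is cyclic.
\end{itemize}
\end{theorem}

\subsection{The theorems of Moret-Bailly and Matthiesen}

\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{thm:mb}
Let $V$ be a smooth geometrically irreducible variety over $\qq$ and $S$ a finite set of primes. For $p\in S$, let $k_p/\qq_p$ be a finite Galois extension, and $W_p\subseteq V(k_p)$ a non-empty open Galois-stable set. Then $V$ has a closed point all of whose $\overline{\qq}_p$-points lie in $W_p$, for every $p\in S$.
\end{theorem}

If $\dim V>0$, there are infinitely many such closed points, since $V$ may be replaced by any dense open subset.

The next result is due to Matthiesen \cite{Mat}, and rests on the work of Green, Tao and Ziegler. In this form it is \cite[Theorem 9.14]{HW}.

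\begin{theorem}\label{thm:mat}
Let $\Lambda_1,\dots,\Lambda_k\in\qq[s]$ be polynomials of degree one with distinct zeros, and let $L_1,\dots,L_k$ be finite Galois extensions of $\qq$. Let $S$ be a finite set of places which contains $\infty$, and outside of which all $L_i$ are unramified and the leading coefficients of all $\Lambda_i$ are units. For $w\in S$, let $s_w\in\qq_w$ be such that, for each $i$, the value $\Lambda_i(s_w)$ is a norm from $(L_i\otimes\qq_w)^\times$. Then there are $s\in\qq$, arbitrarily close to $s_w$ for all $w\in S$, such that every prime outside $S$ dividing the numerator of $\Lambda_i(s)$ splits completely in $L_i$.
\end{theorem}

\section{Covers with rational branch points}\label{sec:belyi}

Throughout Sections \ref{sec:belyi} and \ref{sec:spec}, we fix a curve $Y$, a finite set $\Sigma$ of primes containing $2$ and $3$, and non-empty open sets $U_p\subseteq Y(\qq_p)$ for $p\in\Sigma$. Put $P=\prod_{p\in\Sigma}p$.

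\begin{defi}
A cover $f:Y\to\pp^1$ is \emph{admissible} if for every prime $p$ there is a non-branch point of $\pp^1(\qq_p)$ whose fiber is $p$-unramified, and is moreover contained in $U_p$ if $p\in\Sigma$.
\end{defi}

An admissible cover is regular. Indeed, the constant field of $E_f$ embeds into every $\qq_p(f,t)$, so it is unramified at all primes and equals $\qq$.

\subsection{An initial cover}

\begin{lemma}\label{lem:initial}
Assume that $Y(\qq_p^{\nr})\neq\emptyset$ for all $p$. Let $G$ be a finite group (possibly trivial) of $\qq$-automorphisms acting freely on $Y$ and preserving the sets $U_p$. Let $\pi:Y\to X=Y/G$ be the quotient map. Then there is a cover $h:X\to\pp^1$ of degree at least $3$, with simple critical points and distinct critical values, such that $h\circ\pi$ is admissible.
\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of $X$. Choose a finite set $S\supseteq\Sigma$ such that, for $p\notin S$, the map $\pi$ extends to an \'etale cover of smooth proper curves over $\zz_p$, and $(2\gamma+2)/(\sqrt p-1)<1/2$. Apply Theorem \ref{thm:mb} to $Y$ and take the images of sufficiently many closed points. This gives a reduced divisor $D$ on $X$, of degree $\delta\ge 6\gamma+3$, such that $\pi^{-1}(D)$ is $p$-unramified for $p\in S$ and contained in $U_p$ for $p\in\Sigma$.

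Let $p$ be one of the finitely many primes which ramify in $\pi^{-1}(D)$, so that $p\notin S$. We claim that $\mathcal O(D)$ has a section modulo $p$ with reduced divisor. Consider the proportion of sections which vanish doubly at a given closed point $x$ of degree $e\le\delta/2$. If $2e\le\delta-2\gamma+1$, it equals $p^{-2e}$ by Riemann--Roch. Otherwise $\gamma\le e/2$, and the bound $h^0(D-2x)\le\delta-2e+1$ shows that it is at most $p^{\gamma-2e}\le p^{-3e/2}$. There are at most $(2\gamma+2)p^e$ closed points of degree $e$. So the non-zero sections with non-reduced divisor have proportion at most $(2\gamma+2)\sum_{e\ge1}p^{-e/2}<1/2$, which proves the claim. Since $\delta>2\gamma-2$, the section lifts to $\zz_p$. The divisor of a lift is \'etale over $\zz_p$, and so is its preimage in $Y$.

Now choose $h\in H^0(X,\mathcal O(D))$ close to these finitely many lifts and otherwise general. As $\delta\ge2\gamma+3$, this linear system imposes independent conditions on every subscheme of length at most four. Hence a general $h$ has polar divisor $D$, simple critical points and distinct critical values. For each prime, one of the fibers of $h\circ\pi$ over $\infty$ and $0$ is as required.
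\end{proof}

\subsection{Polynomials with prescribed critical points}\label{sec:step}
Let $k$ be a field of characteristic zero and $F\in k[y]$ monic of degree $r\ge1$. Let $d\ge r+2$ and $m=d-r$. For $c=(c_1,\dots,c_m)\in k^m$, put
\[
\Delta(F,c)=\det\big((y^iF)'(c_l)\big)_{0\le i<m,\ 1\le l\le m}.
\]
The polynomials $(y^iF)'$ have distinct degrees, so $\Delta(F,c)$ is a non-zero polynomial in $c$. It has degree less than $d$ in each variable. The same holds over $\ff_p$ for $p>d$, and then $\Delta(F,c)\ne0$ for some $c\in\ff_p^m$.

If $\Delta(F,c)\neq0$, there is a unique monic $R$ of degree $m$ such that $FR$ has critical points at all $c_l$. For $a\in k^\times$ we then define
\begin{equation}\label{eq:step}
\varphi=aFR,\qquad F^+(y)=\prod_{\xi}\big(y-\varphi(\xi)\big),
\end{equation}
where $\xi$ runs through the $r-1$ roots of $\varphi'/\prod_l(y-c_l)$. Thus $\varphi$ sends the roots of $F$ to $0$, and its critical values either lie in $k$ or are roots of $F^+$, which has degree $r-1$. The coefficients of $\varphi$ and $F^+$ are regular functions of $(F,c,a)$ wherever $a\Delta(F,c)\ne0$.

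\begin{lemma}\label{lem:generic}
Let $F$ be squarefree, and let $B\subset\overline k$ be a finite set containing no root of $F$. For general $c$, the critical points of $\varphi$ are simple and lie outside $B$. Moreover, $\varphi$ takes distinct non-zero values on the union of $B$ and the set of critical points.
\end{lemma}

\begin{proof}
The map $c\mapsto R$ has finite fibers, and both $c$ and $R$ range over spaces of dimension $m$. So we may assume that $R$ is general. Then $FR$ is squarefree, whence no critical point is a root of $F$. The linear system spanned by the $(y^iF)'$, $0\le i\le m$, has no base point on the affine line, because $F'$ and $F+yF'$ have no common root. Its general member therefore has simple roots outside $B$.

Let $\xi$ be a critical point or a point of $B$. The derivative of the value $(FR)(\xi)$ with respect to $R$, in the direction of a polynomial $R_1$ of degree at most one, is $F(\xi)R_1(\xi)$. (The motion of a critical point does not contribute.) These linear forms in $R_1$ are non-zero, and distinct for distinct $\xi$. The last assertion follows.
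\end{proof}

The following lemma supplies a $p$-adic model for the degenerate case $F=y^r$.

\begin{lemma}\label{lem:padic}
Let $p\in\Sigma$ and $r\ge1$, and let $\Omega\subseteq\qq_p^\times$ be non-empty and open. If $d$ is a sufficiently large power of $P$, then there are a monic $g\in\qq_p[y]$ of degree $d$ and $t\in\qq_p^\times$ such that:
\begin{itemize}
\item[i)] $y^r$ divides $g$, and $g'$ has $d-r$ distinct non-zero roots in $\qq_p$;
\item[ii)] $g-t$ has $d$ distinct roots in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider polynomials $u=\prod_{i=1}^s(y-\alpha_i)^{n_i}$ of degree $d$, with $s\ge r$ distinct roots $\alpha_i\in\Omega$. Put $A_u=(u'/u)\prod_i(y-\alpha_i)$, a polynomial of degree $s-1$. Expanding $u'/u$ at $0$ shows that $y^{r-1}$ divides $A_u$ if and only if
\begin{equation}\label{eq:power}
\sum_{i}n_i\alpha_i^{-j}=0\qquad(1\le j\le r-1).
\end{equation}
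By the Vandermonde determinant, the Jacobian of these equations with respect to the $\alpha_i$ has rank $r-1$ whenever the $\alpha_i$ are distinct and the coefficients $n_i$ are non-zero. Call $u$ \emph{suitable} if $A_u/y^{r-1}$ is a polynomial with $s-r$ distinct non-zero roots in $\qq_p$.

We first find a suitable $u$ with $s=r$. Choose distinct $\alpha_1,\dots,\alpha_r\in\Omega$, and write
\[
\frac{y^{r-1}}{\prod_i(y-\alpha_i)}=\sum_i\frac{\lambda_i}{y-\alpha_i}.
\]
The $\lambda_i$ are non-zero and have sum $1$, and \eqref{eq:power} holds with $\lambda_i$ in place of $n_i$. By the implicit function theorem, there is an integer $\beta\ge0$ such that \eqref{eq:power} has a solution in distinct elements of $\Omega$ whenever $v(n_i/d-\lambda_i)\ge\beta$ for all $i$. For large $d$ we have $d\lambda_i\in\zz_p$. For $i<r$, let $n_i$ be the least positive integer congruent to $d\lambda_i$ modulo $p^{v(d)+\beta}$, and put $n_r=d-\sum_{i<r}n_i$. Since $P$ has a prime factor other than $p$, the ratio $d/p^{v(d)}$ tends to infinity. So $n_r>0$ for large $d$, and we obtain the desired $u$.

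Now suppose that $u$ is suitable and $s<d$, say $n_1\ge2$. Replace one factor $y-\alpha_1$ by $y-\alpha_1-\varepsilon$, with $\varepsilon\ne0$ small. By the implicit function theorem, \eqref{eq:power} can be restored by changing $\alpha_1,\dots,\alpha_s$ by amounts which tend to $0$ with $\varepsilon$. The resulting polynomial $u_\varepsilon$ has $s+1$ distinct roots in $\Omega$, and
\[
A_{u_\varepsilon}/y^{r-1}\longrightarrow (y-\alpha_1)A_u/y^{r-1}\qquad(\varepsilon\to0).
\]
As $A_u(\alpha_1)\ne0$, the limit has $s+1-r$ distinct non-zero roots in $\qq_p$. Hence $u_\varepsilon$ is suitable for small $\varepsilon$.

We eventually reach a suitable $u$ with $s=d$, so that $A_u=u'$. Take $g=u-u(0)$ and $t=-u(0)$.
\end{proof}

\subsection{Belyi's algorithm with local conditions}

\begin{prop}\label{prop:tower}
Let $f:Y\to\pp^1$ be an admissible cover with $n\ge2$ branch points, all of index $2$. After a change of coordinate on $\pp^1$, the point $\infty$ is not a branch point of $f$, and there are polynomials $\varphi_1,\dots,\varphi_n\in\qq[y]$ with the following properties. Write $\Phi_j=\varphi_j\circ\dots\circ\varphi_1$, $f_j=\Phi_j\circ f$ and $f_0=f$.
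\begin{itemize}
\item[a)] Each degree $d_j=\deg\varphi_j$ is a power of $P$, is divisible by $4$, and is at least $2n+2$. Each $\varphi_j$ has simple finite critical points with distinct critical values.
\item[b)] The cover $f_n$ is admissible, and all its branch points are rational. The finite ones have index $2$, and $\infty$ has index $D=d_1\cdots d_n$.
\item[c)] The polynomial $\varphi_n$ maps the finite branch points of $f_{n-1}$ to distinct non-critical values.
\item[d)] The polynomial $\varphi_1$ maps all branch points of $f$ to $0$, and $\Phi_n$ is unramified over their common image.
\end{itemize}
\end{prop}

\begin{proof}
\emph{First step: Choice of the degrees.}
For $p\in\Sigma$, put $\Omega_{0,p}=\zz_p^\times$. For $j=1,\dots,n$ in turn, apply Lemma \ref{lem:padic} with $r=n-j+1$ and $\Omega=\Omega_{j-1,p}$. Use one degree $d_j$ for all $p\in\Sigma$, chosen as in a). Call the results $g_{j,p}$ and $t_{j,p}$. Let $\Omega_{j,p}\subseteq\qq_p^\times$ be a neighborhood of $t_{j,p}$ all of whose points have $d_j$ distinct preimages under $g_{j,p}$ in $\Omega_{j-1,p}$. Then
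\begin{equation}\label{eq:model}
g_{n,p}\circ\dots\circ g_{1,p}-t_{n,p}\quad\text{has $D$ distinct roots in }\zz_p^\times.
\end{equation}

\emph{Second step: Choice of the point at infinity.}
Let $S$ consist of $\Sigma$, the bad primes of $f$, and the primes up to $D$. By weak approximation, there is a rational non-branch point whose fiber under $f$ is $p$-unramified for $p\in S$ and contained in $U_p$ for $p\in\Sigma$. Move this point to $\infty$ by an element of $SL_2(\zz)$; this preserves intersection multiplicities. Let $T$ be the set of primes ramified in $\qq(f,\infty)$. Then $T\cap S=\emptyset$.

\emph{Third step: A family of towers.}
Take parameters $a_0,\dots,a_n$ and $c^{(1)},\dots,c^{(n)}$. Replace $f$ by $a_0f$, and let $F_1$ be the monic polynomial whose roots are its $n$ branch points. Define $\varphi_j$ and $F_{j+1}=F_j^+$ successively by \eqref{eq:step}, from the data $(F_j,c^{(j)},a_j)$ and the degree $d_j$. Then $\deg F_j=n-j+1$, so $F_{n+1}=1$. The construction is defined on a dense open subset of an affine space over $\qq$.

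By induction, every finite branch point of $f_j$ is a root of $F_{j+1}$ or is rational over the field of the parameters. Apply Lemma \ref{lem:generic} at each stage, with $B$ the set of finite branch points of $f_{j-1}$ which are not roots of $F_j$. For general parameters, each $F_j$ is then squarefree, and the critical points of $\varphi_j$ are simple and are not branch points of $f_{j-1}$. This gives a), and b) apart from admissibility. It also gives c), since $F_n$ has just one root.

For d), let $z_j$ be the image under $\Phi_j$ of the branch points of $f$. Then $z_1=0$ is not a branch point of $\Phi_1$. If $z_j$ is not a branch point of $\Phi_j$, then it is not a root of $F_{j+1}$, and so belongs to the set $B$ at the next stage. By Lemma \ref{lem:generic}, its image $z_{j+1}$ differs from the critical values of $\varphi_{j+1}$ and from the images of all other branch points of $f_j$. So $z_{j+1}$ is not a branch point of $\Phi_{j+1}$.

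It remains to make $f_n$ admissible. At a prime $p\notin\Sigma\cup T$, this imposes no condition. Indeed, let $a$ be the leading coefficient of $\Phi_n$, and let $w\in\qq_p$ have large absolute value. The polynomial $(\Phi_n(wy)-aw^D)/(aw^D)$ is then close to $y^D-1$. Since $p\nmid D$, the preimages of $aw^D$ under $\Phi_n$ lie in $\qq_p^{\nr}$. They are close to $\infty$, so their fibers under $f$ are $p$-unramified.

At a prime $p\in\Sigma\cup T$, the existence of a fiber of the required kind is a $p$-adically open condition on the parameters. By weak approximation, it suffices to find $\qq_p$-valued parameters which satisfy it. These parameters need not be general.

\emph{Fourth step: The primes in $\Sigma$.}
Put $a_j=1$ for $j\ge1$, let $c^{(j)}$ consist of the non-zero critical points of $g_{j,p}$, and let $a_0$ tend to $0$. Then $F_1\to y^n$. The determinant $\Delta(y^r,c)$ is non-zero whenever the $c_l$ are distinct and non-zero, being a multiple of a Vandermonde determinant. By continuity we obtain successively $\varphi_j\to g_{j,p}$ and $F_{j+1}\to y^{n-j}$. By \eqref{eq:model}, for small $a_0$ the polynomial $\Phi_n-t_{n,p}$ has $D$ distinct roots in $\zz_p^\times$. In the coordinate of the second step, these roots lie in $a_0^{-1}\zz_p^\times$, hence close to $\infty$. Their fibers are therefore contained in $U_p$.

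\emph{Fifth step: The primes in $T$.}
Let $p\in T$. Then $p>D$, and $p$ is not bad for $f$. By Theorem \ref{thm:local}, exactly one branch point $b$ of $f$ meets $\infty$. It lies in $\qq_p$, by uniqueness. Put $\kappa=-v(b)>0$. Take $a_0=1$, $a_1=-1/b$, and $a_j=1$ for $j\ge2$. Then
\[
\tilde F:=a_1F_1=(1-y/b)F_0,
\]
where $F_0\in\zz_p[y]$ is monic of degree $n-1\ge1$. Write $d=d_1$ and $m=d-n$. We will choose $c^{(1)}$ so that it contains the only non-integral critical point of $\varphi_1$.

We have $\tilde F\equiv F_0$ modulo $p$. By Section \ref{sec:step}, there are thus $c_1,\dots,c_{m-1}\in\zz_p$ such that the matrix $((y^i\tilde F)'(c_l))$, with $0\le i\le m-2$, is invertible over $\zz_p$. Hence there are monic $R,R^*\in\zz_p[y]$, of degrees $m$ and $m-1$, such that $\tilde FR$ and $\tilde FR^*$ both have critical points at $c_1,\dots,c_{m-1}$. Modulo $p$,
\[
b^{1-d}(\tilde FR)(by)\equiv(1-y)y^{d-1},\qquad b^{2-d}(\tilde FR^*)(by)\equiv(1-y)y^{d-2}.
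\]
By Hensel's lemma, $\tilde FR$ has a critical point $c_m\in\qq_p$ with $c_m/b\equiv(d-1)/d$. This is not a critical point of $\tilde FR^*$, because $(d-1)/d\not\equiv(d-2)/(d-1)$. Replacing $y^{m-1}$ by $R^*$ in the determinant, we see that $\Delta(F_1,c)\ne0$ for $c=(c_1,\dots,c_m)$. So the choice $c^{(1)}=c$ gives
\[
\varphi_1=(1-y/b)W,\qquad W=F_0R\in\zz_p[y]\text{ monic of degree }d-1.
\]
The reduction of $\varphi_1'$ has degree $d-2$. All critical points other than $c_m$ are therefore integral, and $F_2\in\zz_p[y]$. For $j\ge2$, choose $c^{(j)}$ integral with $\Delta(F_j,c^{(j)})$ a unit. Inductively, $\varphi_j$ is then monic and integral. Its critical points are integral since $p\nmid d_j$, so $F_{j+1}\in\zz_p[y]$.

Put $\Psi=\varphi_n\circ\dots\circ\varphi_2$. The reduction of $\Phi_n$ is $\overline\Psi\circ\overline W$, of degree less than $D<p$. We can thus choose $t\in\zz_p$ whose reduction is neither a critical value of $\overline\Psi\circ\overline W$ nor equal to $\overline\Psi(0)$. Each root $t'$ of $\Psi-t$ is then a simple root and a unit of $\zz_p^{\nr}$, and $\overline W-\overline{t'}$ is separable. So the equation $\varphi_1(x)=t'$ has $d-1$ distinct solutions in $\zz_p^{\nr}$. At each of them $F_0(x)$ is a unit, so they meet no branch point of $f$.

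The remaining solution $x$ also lies in $\qq_p^{\nr}$. Considering the sum of the roots gives $v(x)=-\kappa$. Hence $v(W(x))=-\kappa(d-1)$ and $v(1-x/b)=\kappa(d-1)$. The intersection multiplicity of $x$ and $b$ is therefore
\[
v(1/x-1/b)=\kappa+\kappa(d-1)=\kappa d,
\]
which is even. By Theorem \ref{thm:local}a), all these solutions have $p$-unramified fibers under $f$. So the fiber of $f_n$ over $t$ is $p$-unramified.
\end{proof}

\section{Locally cyclic specializations}\label{sec:spec}

\subsection{A general criterion}
Theorem \ref{thm:mat} requires norm conditions which involve the residue fields at the branch points. We know very little about these fields. The next lemma replaces the norm conditions by conditions which involve only the indices.

\begin{lemma}\label{lem:crit}
Let $f$ be a regular cover whose branch points are the zeros of pairwise non-proportional polynomials $\Lambda_1,\dots,\Lambda_k\in\qq[s]$ of degree one. Let $m_1,\dots,m_k$ be their indices. Assume that for every place $w$ of $\qq$ we are given $s_w\in\qq_w$ with
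\[
\Lambda_i(s_w)\in(\qq_w^\times)^{m_i}\qquad(i=1,\dots,k).
\]
Let $M$ and $M'$ be number fields. Then for every sufficiently large finite set $S$ of primes there are $s\in\qq$, arbitrarily close to $s_p$ for all $p\in S$, such that:
\begin{itemize}
\item[i)] $\qq(f,s)$ has Galois group $\Mon(f)$ and is linearly disjoint from $M'$.
\item[ii)] Every prime outside $S$ which ramifies in $\qq(f,s)$ is tamely ramified, has cyclic decomposition group, and splits completely in $M$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $M$ and $M'$ Galois over $\qq$. Let $L_i$ be the compositum of $M$ and the residue field of $E_f$ at the zero of $\Lambda_i$. Let $S$ contain the bad primes of $f$ and the primes ramified in some $L_i$. Assume also that, outside $S$, each $\Lambda_i$ is integral with unit leading coefficient.

By Hilbert's irreducibility theorem, some $u\in\qq$ satisfies i). By Chebotarev's theorem, there is a finite set $S'$ of primes outside $S$, all completely split in $M'$, whose Frobenius elements in $\qq(f,u)$ represent every conjugacy class of $\Mon(f)$. We may assume that all $\Lambda_i(u)$ are units at these primes. Put $s_q=u$ for $q\in S'$, discarding the given value. No proper subgroup of a finite group meets every conjugacy class, so every $s$ which is close to $u$ at $S'$ satisfies i).

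Choose non-zero $\omega_1,\dots,\omega_k\in\zz[1/S]$ such that $\Lambda_i(s_p)/\omega_i^{m_i}$ is close to $1$ for $p\in S$, and $\Lambda_i(s_\infty)/\omega_i^{m_i}>0$. By the Chinese remainder theorem, we can take the $\omega_i$ pairwise coprime in $\zz[1/S]$, and units at $S'$. Let $S''$ be the set of primes outside $S$ which divide some $\omega_i$. For such a prime $q\mid\omega_i$, redefine $s_q$ by $\Lambda_i(s_q)=\omega_i^{m_i}$.

We apply Theorem \ref{thm:mat} to the polynomials $\Lambda_i/\omega_i^{m_i}$ and the set $S\cup S'\cup S''\cup\{\infty\}$. The norm conditions hold at $S\cup\{\infty\}$ by the choice of the $\omega_i$. At $S'\cup S''$ they hold because all the values are units and the $L_i$ are unramified. Let $s$ be a resulting rational number. By Theorem \ref{thm:local}a), the primes of $S'\cup S''$ are unramified in $\qq(f,s)$. Any other ramified prime outside $S$ divides some $\Lambda_i(s)$, and so splits completely in $L_i$. Now ii) follows from Theorem \ref{thm:local}b).
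\end{proof}

\subsection{Composition with a quadratic map}
The local fibers provided by Proposition \ref{prop:tower} need not satisfy the hypothesis of Lemma \ref{lem:crit}. We remedy this by one further map.

\begin{theorem}\label{thm:spec}
Let $f_n$ be as in Proposition \ref{prop:tower}, and let $M$ be a number field. There is a map $\psi:\pp^1\to\pp^1$ of degree $2$ over $\qq$, sending the branch points of $f_n$ to distinct non-critical values, such that $\tilde f=\psi\circ f_n$ has the following property. For every number field $M'$ there is $s\in\qq$ such that:
\begin{itemize}
\item[i)] $L=\qq(\tilde f,s)$ has Galois group $\Mon(\tilde f)$ and is linearly disjoint from $M'$.
\item[ii)] $L/\qq$ is tame and locally cyclic, and its ramified primes split completely in $M$.
\item[iii)] The fiber of $\tilde f$ over $s$ is contained in $U_p$ for all $p\in\Sigma$.
\end{itemize}
\end{theorem}

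\begin{proof}
We may assume that $M$ is Galois over $\qq$ and contains $\zeta_{8P}$.

\emph{First step: Two fibers with disjoint ramification.}
The cover $f_n$ is regular, hence so is $f_{n-1}$. Put $\Gamma=\Mon(f_{n-1})$. We claim that $\Mon(f_n)=\Gamma\wr S_{d_n}$. By Proposition \ref{prop:tower}a), it is a subgroup surjecting onto $\Mon(\varphi_n)=S_{d_n}$. By part c), it contains, for each finite branch point of $f_{n-1}$, an inertia generator placed in a single coordinate. The stabilizer of a coordinate induces $\Gamma$ on it, and the conjugates of these inertia generators generate $\Gamma$. The claim follows.

Choose a non-branch point $t_1\in\qq$ with the following properties. The field $E=\qq(f_n,t_1)$ has Galois group $\Gamma\wr S_{d_n}$. The fiber over $t_1$ is contained in $U_p$ for $p\in\Sigma$, and is $p$-unramified for all $p$ which ramify in $M$. Finally, $\varphi_n-t_1$ has no real root. This is possible because $f_n$ is admissible and $d_n$ is even.

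Complex conjugation on $E$ is then an involution $(g_1,\dots,g_{d_n})\sigma$, where $\sigma$ has no fixed points. So $g_ig_{\sigma(i)}=1$ for all $i$, and $\sigma$ is even since $4\mid d_n$. This element is trivial in the abelianization $\Gamma^{\mathrm{ab}}\times C_2$. Therefore \emph{every abelian subfield of $E$ is real}.

Let $T$ be the set of primes ramified in $E$. Choose a non-branch point $t_0\in\qq$, different from $t_1$, whose fiber is $p$-unramified for all $p\in T$. Put $\rho(t)=(t-t_0)/(t-t_1)$, so that $\rho(\infty)=1$. For two branch points $e,e'$ of $f_n$, the sum $\rho(e)+\rho(e')$ is a polynomial in $t_0$ with value $2$ at $t_1$. We may thus assume that the numbers $\rho(e)^2$ are pairwise distinct.

\emph{Second step: An auxiliary prime.}
Let $N=\prod_{p\in T}p$. We claim that there is a prime $\ell\equiv-1$ modulo $N$ which splits completely in $EM$. No prime ramifies in both $E$ and $M$, so the inertia groups at the primes ramified in $M$ generate $\Gal(EM/E)$. Hence $EM\cap\qq(\zeta_N)$ is contained in $E$, and is real by the first step. So there is an automorphism of $EM(\zeta_N)$ which is trivial on $EM$ and inverts $\zeta_N$. Chebotarev's theorem gives the claim.

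Note that $\ell$ is a square in $\qq_p$ for $p\in\Sigma$. For $p\in T$ we have $p\nmid D$ and $-\ell\equiv1$ modulo $p$, so $-\ell$ is a $D$-th power in $\qq_p$.

\emph{Third step: The quadratic map.}
Define $s=\psi(t)$ by
\[
\rho(t)^2=\frac{\ell s}{1-s}.
\]
The critical points of $\psi$ are $t_0$ and $t_1$, with values $0$ and $1$. The branch points of $\tilde f$ are the zeros of the pairwise non-proportional polynomials
\[
s,\qquad 1-s,\qquad \Lambda_e(s)=s-\frac{\rho(e)^2}{\ell}(1-s),
\]
where $e$ runs through the branch points of $f_n$. The zero of $\Lambda_\infty$ has index $D$, and all others have index $2$. The residue fields of $E_{\tilde f}$ at $0$ and $1$ are $\qq(f_n,t_0)$ and $E$. No prime ramifies in both, so $\tilde f$ is regular.

For each place $w$, choose a sufficiently small $\varepsilon_w\in\qq_w^\times$, and put
\[
s_w=\varepsilon_w^2\quad(w\in T),\qquad s_w=1-\varepsilon_w^2\quad(w\notin T).
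\]
We check the hypothesis of Lemma \ref{lem:crit}. If $w\notin T$, then $1-s_w$ is a square, while $s_w$ and all $\Lambda_e(s_w)$ are close to $1$. If $w\in T$, then $s_w$ is a square, $1-s_w$ is close to $1$, and $\Lambda_e(s_w)$ is close to $\rho(e)^2/(-\ell)$. The last number is a square, and for $e=\infty$ it is a $D$-th power.

The two preimages of $s_p$ under $\psi$ generate $\qq_p(\sqrt\ell)$. They are close to $t_0$ if $p\in T$, and to $t_1$ otherwise. Hence
\[
\qq_p(\tilde f,s_p)=
\begin{cases}
\qq_p(f_n,t_0)(\sqrt\ell), & p\in T,\\
\qq_p(f_n,t_1)(\sqrt\ell), & p\notin T.
\end{cases}
\]
This field is unramified over $\qq_p$ for $p\neq\ell$. For $p=\ell$ it is $\qq_\ell(\sqrt\ell)$, which is tame and cyclic; recall also that $\ell$ splits completely in $M$. For $p\in\Sigma$, the fiber over $s_p$ is contained in $U_p$. The theorem now follows from Lemma \ref{lem:crit}, applied with $S\supseteq\Sigma$.
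\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Points on varieties}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A non-empty open set of local points of $V$ is Zariski dense, so we may assume that $V$ is affine. We may also assume $2,3\in\Sigma$. By Theorem \ref{thm:mb}, there is a closed point $x_1$ whose $\overline\qq_p$-points lie in $U_p$ for all $p\in\Sigma$. There is also a closed point $x_2$ such that all primes ramified in $\qq(x_1)$ split completely in $\qq(x_2)$. By Bertini's theorem \cite{AK}, there is a smooth geometrically irreducible affine curve $Y^\circ\subseteq V$ through $x_1$ and $x_2$.

Its smooth completion $Y$ has points over $\qq_p^{\nr}$ for every $p$. The open sets $U_p\cap Y^\circ(\qq_p)$ are non-empty for $p\in\Sigma$. With these sets, apply Lemma \ref{lem:initial} (for $G=1$), Proposition \ref{prop:tower} and Theorem \ref{thm:spec}. The resulting field $L$, together with any point of the fiber, satisfies a), b) and c). Taking for $M'$ the compositum of the fields found so far, we obtain infinitely many linearly disjoint such fields, all with group $\Mon(\tilde f)$.
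\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hasse}]
Clearly iii) implies ii), and ii) implies i). Condition i) passes to dense open subsets. So it suffices to deduce ii) from i) when $V$ is affine of positive dimension.

By the Lang--Weil estimates and Hensel's lemma, $V(K_v)\ne\emptyset$ for almost all $v$. Finitely many local characters of finite order are always the components of an id\`ele class character of finite order \cite[Chapter X, Theorem 5]{AT}. By i), there is therefore a cyclic extension $K'/K$ such that $V$ has points over all completions of $K'$. Apply Theorem \ref{thm:main} to the Weil restriction $R_{K'/\qq}V_{K'}$, with $M=K'$ and with $\Sigma$ containing all primes ramified in $K'/\qq$. We obtain a locally cyclic extension $L/\qq$ with $V(LK')\ne\emptyset$.

A prime of $K$ which ramifies in $K'/K$ splits completely in $LK/K$. A prime which ramifies in $LK/K$ splits completely in $K'/K$. In both cases its decomposition group in $LK'/K$ is cyclic. All other primes are unramified, so $LK'/K$ is locally cyclic.
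\end{proof}

\subsection{Wreath products of perfect groups}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
We may assume $G\ne1$.

\emph{First step: An \'etale $G$-cover.}
We use the construction of Godeaux and Serre \cite{SerreMex}. The group $G$ acts on the projective space $\pp$ of $\qq[G]^2$, freely outside a closed subset $Z$ of codimension at least two. Let $X$ be a general complete intersection curve in $\pp/G$ through the image of a rational point outside $Z$. Then $X$ is smooth and avoids the image of $Z$. Its preimage $Y\subset\pp$ is \'etale over $X$, and is geometrically connected because it is a complete intersection. Moreover $Y(\qq)\ne\emptyset$. Take $\Sigma=\{2,3\}$ and $U_p=Y(\qq_p)$. Let $h$ be as in Lemma \ref{lem:initial}, of degree $\delta\ge3$, and put $f=h\circ\pi$.

\emph{Second step: The group $\Gamma=\Mon(f)$ equals $G\wr S_\delta$.}
Identify a fiber of $f$ with $G\times\{1,\dots,\delta\}$, so that $\Gamma\le G\wr S_\delta$. Let $(i\,j)_g$ be the involution which exchanges $(x,i)$ and $(gx,j)$ for all $x\in G$, and fixes all other points. Since $\pi$ is \'etale, every inertia generator has this form, and these elements generate $\Gamma$. Among them, choose some whose pairs $\{i,j\}$ form a spanning tree on $\{1,\dots,\delta\}$. After relabelling the blocks, we may assume that these have $g=1$. Then $S_\delta\le\Gamma$.

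The set $G_0=\{g:(1\,2)_g\in\Gamma\}$ is a subgroup, because conjugating $(1\,2)_g$ by $(2\,3)_{g'}$ gives $(1\,3)_{g'g}$. We have $\Gamma\le G_0\wr S_\delta$, so transitivity of $\Gamma$ forces $G_0=G$. Hence $\Gamma$ contains all elements $(g,g^{-1},1,\dots)$ and $(g',1,g'^{-1},\dots)$, as well as their commutators $([g,g'],1,1,\dots)$. As $G$ is perfect, $\Gamma=G\wr S_\delta$. All the elements $(i\,j)_g$ are conjugate in this group, so each of them has normal closure $\Gamma$.

\emph{Third step: The monodromy group of the tower.}
Apply Proposition \ref{prop:tower} and Theorem \ref{thm:spec} to $f$. Write $\tilde f=\Theta\circ f$ with $\Theta=\psi\circ\Phi_n$, and let $I$ be a general fiber of $\Theta$. Then $\Mon(\tilde f)$ is a subgroup of $\Gamma^I\rtimes\Mon(\Theta)$. It surjects onto $\Mon(\Theta)$, and the stabilizer of $i\in I$ induces $\Gamma$ on the $i$-th coordinate. Put $B=\Mon(\tilde f)\cap\Gamma^I$.

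By Proposition \ref{prop:tower}d) and the choice of $\psi$, the map $\Theta$ is unramified over the common image of the branch points of $f$. An inertia generator $\tau$ over this image therefore lies in $B$. Its support $A\subset I$ consists of $n$ points within one fiber of $\varphi_1$, and its non-trivial entries have the form $(i\,j)_g$. The projection of $B$ to a coordinate is normal in $\Gamma$. By the second step and transitivity on $I$, it equals $\Gamma$ for every coordinate. Hence the subgroup $B_A\trianglelefteq B$ of elements supported on $A$ projects onto $\Gamma$ in each coordinate belonging to $A$.

The stabilizer of the fiber of $\varphi_1$ containing $A$ induces $S_{d_1}$ on it, and $d_1\ge2n$. So some conjugate of $\tau$ has support $A'$ with $A\cap A'$ a single point $i$. Then $[B_A,B_{A'}]$ is the group $[\Gamma,\Gamma]$, placed in the $i$-th coordinate. By transitivity,
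\[
\Mon(\tilde f)\supseteq[\Gamma,\Gamma]^I\supseteq(G^\delta)^I.
\]
On the other hand, $\Mon(\tilde f)$ is a subgroup of $G\wr H$ surjecting onto $H=\Mon(\Theta\circ h)$, a transitive group of degree $\delta|I|$. Therefore $\Mon(\tilde f)=G\wr H$, and Theorem \ref{thm:spec} provides the required extensions.
\end{proof}

\subsection{Arbitrary finite groups}

\begin{kor}\label{cor:allgroups}
Let $G$ be a finite group. There are infinitely many pairwise linearly disjoint, tame, locally cyclic extensions $K_0/\qq$, all of the same degree, such that Question \ref{q:groups} has a positive answer for $G$ over every number field containing $K_0$.
\end{kor}

\begin{proof}
Call a regular $G$-extension of $k(t)$ \emph{special} if it has a completely split rational place, and if the decomposition group at each branch point equals the inertia group. Special extensions exist over $k=\qq((z))$. They are obtained by patching cyclic extensions whose branch points are totally ramified; see \cite{Jarden}, and the use of this construction in \cite[\S 6]{KK}.

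Such an extension is defined, and special, over a finitely generated subfield of $\qq((z))$ containing $z$. This subfield is the function field of a smooth projective geometrically irreducible variety, which has a $\qq((z))$-point and hence a $\qq$-point. On some dense open subset $V$, every point over a number field $K$ gives a special $G$-extension of $K(t)$. Since $V(\qq_p)\ne\emptyset$ for all $p$, Theorem \ref{thm:main} provides fields $K_0$ with $V(K_0)\neq\emptyset$.

Now let $K\supseteq K_0$. As in \cite[\S 5.1]{KK}, specialize a special extension of $K(t)$ at points which are close to the split place at all bad primes. These primes then split completely. Every ramified prime has its decomposition group inside a geometric inertia group, by \cite[Theorem 4.1]{KLN}. Hilbert's irreducibility theorem gives infinitely many linearly disjoint such specializations with group $G$.
\end{proof}

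\subsection{An ample locally cyclic field}
Recall that a field is \emph{ample} if every smooth curve over it which has a rational point has infinitely many.

\begin{kor}\label{cor:ample}
There is a tamely ramified Galois extension $\mathcal L/\qq$ with the following properties:
\begin{itemize}
\item[a)] All decomposition groups of $\mathcal L/\qq$ are finite and cyclic.
\item[b)] Every smooth geometrically irreducible variety over $\mathcal L$ which has points over all non-archimedean completions of $\mathcal L$ has a Zariski dense set of $\mathcal L$-points.
\end{itemize}
In particular, $\mathcal L$ is ample.
\end{kor}

\begin{proof}
Let $V_1,V_2,\dots$ list the smooth affine geometrically irreducible varieties of positive dimension over number fields inside $\overline\qq$, each one occurring infinitely often. We construct finite, tame, locally cyclic extensions $\qq=L_1\subseteq L_2\subseteq\cdots$ of $\qq$.

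Suppose that $L_j$ contains the base field of $V_j$, and that $V_j$ has points over all non-archimedean completions of $L_j$. Apply Theorem \ref{thm:main} to its Weil restriction from $L_j$ to $\qq$. Take $M=L_j$, and let $\Sigma$ contain the primes up to $j$ and the primes ramified in $L_j$. With the resulting field $L$, put $L_{j+1}=L_jL$. A prime ramified in one factor splits completely in the other, so $L_{j+1}/\qq$ is tame and locally cyclic. Moreover $V_j(L_{j+1})\neq\emptyset$. In all other cases, put $L_{j+1}=L_j$.

Let $\mathcal L=\bigcup_jL_j$. The completions of $L_j$ at a prime $p$ do not change once $j\ge p$, which proves a). For b), it suffices to find a point on every dense affine open subset $V$ of the given variety. Such a $V$ is defined over some $L_i$, and has points over all non-archimedean completions of $L_i$ outside finitely many rational primes. At these primes, the completions of $L_j$ and of $\mathcal L$ agree for large $j$. So $V$ receives a point at some stage of the construction.
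\end{proof}

\begin{remark}
Two limitations of the method should be noted. Unlike Moret-Bailly's theorem, Theorem \ref{thm:main} does not allow conditions at the real place; the fields constructed here are not totally real. Also, the group $H$ in Theorem \ref{thm:wreath} is large and imprimitive. We do not know whether one can take it to be a symmetric group in its natural action.
\end{remark}

\end{document}
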